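\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Vc}{\hat V_{\mathrm{con}}}
\newcommand{\Vi}{\hat V_{\mathrm{imp}}}
\newcommand{\bk}{\bm{k}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A\arabic{lemma}}

\title{Neymanian inference in randomized quasi-Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1995, Owen introduced scrambled nets, which integrate a smooth function from $n$ evaluations with a variance of order $n^{-3}$, up to logarithms. This variance is normally estimated by splitting the budget among independent replicates, at a large cost in accuracy. We show that one scrambling is enough. We view the net as a randomized design under which some pairs of outcomes are never seen together, and we adapt the contrast and imputation approaches that Chattopadhyay and Imbens developed for randomized experiments. Each approach gives a non-negative single-run variance estimator that is conservative, at finite $n$, for every square-integrable integrand. For smooth integrands, the first has the correct order and the second is asymptotically exact. We also prove a central limit theorem for scrambled digital nets with any fixed quality parameter $t$, and for every non-constant integrand with square-integrable mixed derivatives. Loh's theorem of 2003 requires $t=0$, which rules out Sobol' points beyond the lowest dimensions. Together, the results give confidence intervals with asymptotically exact coverage and oracle length from a single scrambled Sobol' net, in any fixed dimension.
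\end{abstract}

\section{Introduction}

\subsection{Error estimation in randomized quasi-Monte Carlo}

Randomized quasi-Monte Carlo estimates an integral over $[0,1]^d$ by an average over points that are random but very evenly spread. Its leading example is the scrambled net \cite{owen1995}, most often built from Sobol' points. The estimate is unbiased, and for smooth integrands its variance is $O\{n^{-3}(\log n)^{d-1}\}$, against $O(n^{-1})$ for independent sampling \cite{owen1997b,yue1999,owen2008}.

The dependence that makes the error small also makes it hard to measure. The usual remedy is to divide the $n$ evaluations among $R$ independent scramblings. Because the variance falls like $n^{-3}$, this multiplies it by a factor of order $R^2$, and it leaves only $R-1$ degrees of freedom. Error estimates from a single run have therefore been sought since the first papers on the subject \cite{owen1997a,snyder2000}; see \cite{owen2025} for a survey. Two things have been missing. To our knowledge, no single-run variance estimator has been shown both to be safe for all integrands and to track the true variance for smooth ones. Also, the available central limit theorem \cite{loh2003} covers only nets with quality parameter $t=0$, so that for Sobol' points even a known variance would not justify a normal interval.

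\subsection{Contribution and outline}

This paper supplies both pieces. Our starting point is that a scrambled net is a non-measurable design: two nearby locations may never be sampled together, although the variance depends on the product of their outcomes. Neyman met the same obstacle in randomized experiments and responded with a conservative estimator \cite{neyman1923}. Chattopadhyay and Imbens \cite{ci2026} gave two ways of carrying his solution to general experimental designs. One replaces unobservable contrasts by observable ones that are larger on average. The other evaluates the variance, a convex function of the outcomes, at an unbiased imputation and appeals to Jensen's inequality. We take both ideas from their paper.

With the contrast approach, we replace the integration error by contrasts between blocks of the net. We find the smallest multiplier that makes the result conservative for all square-integrable integrands, and we bound it by a constant free of $n$. The estimator is of the same order as the variance for smooth integrands.

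With the imputation approach, we impute a cosine projection of the integrand without bias and compute its variance under the design. The contrast estimator covers the remainder. The sum is again conservative for all square-integrable integrands. For smooth integrands, its ratio to the true variance tends to one.

Finally, we prove asymptotic normality for digital nets with any fixed $t$, and we show that it can fail for non-digital nets with $t>0$. A normal interval based on the imputation estimator then has the nominal coverage in the limit.

These results belong to the literature on error estimation for quasi-Monte Carlo. Most intervals in that literature use independent replicates \cite{lecuyer2023,nakayama2024,jain2025}. The closest single-run proposal is internal replication, which treats blocks of one net as if they were independent \cite{owen1997a,snyder2000}. Our contrast estimator is a rescaling of it, and Section \ref{sec_toy} shows that the rescaling is needed. The Warnock--Halton quasi-standard error can also be far too small \cite{owen2006}. The bounds of \cite{hickernell2016} are rigorous, but only on a cone of integrands whose Walsh coefficients decay steadily.

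Our work also adds to the limit theory of scrambled nets. Loh \cite{loh2003} proved normality for $t=0$, assuming that the mixed derivative of order $d$ is H\"older continuous and non-zero. Basu and Mukherjee \cite{basu2017} extended this to geometric nets, again with $t=0$. Our theorem allows $t>0$ and needs neither continuity nor a non-zero derivative of order $d$.

Lastly, conservative variance estimation is well developed for surveys and experiments \cite{aronow2013,harshaw2021,park2026,klosin2026}, and single-run estimators are available for particle filters \cite{lee2018}. The additional difficulty here is one of scale. The target is nearly $n^2$ times smaller than the variance under independent sampling, so a bound that loses a fixed fraction of the latter is of no use.

Section \ref{sec_setup} introduces the notation, and Section \ref{sec_problem} states the problem and reviews the variance decomposition. Sections \ref{sec_contrast} and \ref{sec_imputation} develop the two approaches, and Section \ref{sec_final} discusses limitations. Proofs are in the Appendix.

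\section{Setup and notation}
\label{sec_setup}

We wish to estimate $\mu=\int f(x)\,dx$ for $f\in L^2=L^2([0,1]^d)$, whose norm we write as $\|f\|$. Fix a base $b\ge2$, and identify each coordinate of a point with its string of base-$b$ digits. For a level $\ell\in\{0,1,2,\dots\}^d$, let $|\ell|=\sum_j\ell_j$, and call $\{j:\ell_j>0\}$ its support. An \emph{$\ell$-box} is the set of points with given first $\ell_j$ digits in coordinate $j$, for $j=1,\dots,d$.

Points $a_1,\dots,a_n$ with $n=b^m$ form a \emph{$(t,m,d)$-net} if every $\ell$-box with $|\ell|=m-t$ contains exactly $b^t$ of them. Let $a_{ijk}$ be digit $k$ of coordinate $j$ of $a_i$. We call the net \emph{digital} if the indices and the digits can be identified with abelian groups so that every map $i\mapsto a_{ijk}$ is a homomorphism. The constructions of Sobol', Faure, Niederreiter and Niederreiter--Xing are digital \cite{dick2010}.

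\emph{Scrambling} draws an independent uniform permutation $\pi_{j,\nu}$ of $\{0,\dots,b-1\}$ for each coordinate $j$ and each finite digit string $\nu$. The scrambled point $X_i$ has digits
\[
X_{ijk}=\pi_{j,(a_{ij1},\dots,a_{ij,k-1})}(a_{ijk}).
\]
Each $X_i$ is uniform on the cube. Scrambling permutes the boxes of each level, so it maps nets to nets. The estimator and its variance are
\[
\hat\mu(f)=\frac1n\sum_{i=1}^nf(X_i),\qquad \psi(f)=\Var\{\hat\mu(f)\}.
\]
The functional $\psi$ is a non-negative quadratic form, and hence convex. It is determined by the net.

Our estimators use a division of the net into smaller nets.

\begin{assumption}[Blocks]\label{as_blocks}
The points form a $(t,m,d)$-net. They are partitioned into $R=b^{m_0}$ blocks $I_1,\dots,I_R$, each a $(t,m-m_0,d)$-net, where $t+d\le m_0\le m-t$.
\end{assumption}

This holds for the first $b^m$ points of any $(t,d)$-sequence, with blocks of consecutive points, once $m\ge2t+d$. In particular it holds for the four constructions above. In all limits, $m\to\infty$ with $b,d,t,m_0$ and $f$ fixed. Throughout, we write
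\[
M=b^{t+d-1},
\]
so that $R>M$ under Assumption \ref{as_blocks}.

\section{Formal problem and the variance decomposition}
\label{sec_problem}

A \emph{single-run} estimator $\hat V$ may use the design and its randomization in any way, but it sees $f$ only through $f(X_1),\dots,f(X_n)$. It is \emph{conservative} if $\E(\hat V)\ge\psi(f)$ for every $f\in L^2$. We seek a non-negative, conservative single-run estimator for which $\hat V/\psi(f)\to1$ when $f$ is smooth. Smoothness thus plays the part that effect homogeneity plays in experiments. Proposition \ref{prop_unbiased} explains why we do not ask for unbiasedness.

\begin{proposition}\label{prop_unbiased}
Suppose that no two points share the first $m$ digits of their first coordinate, as is the case for Sobol' and Faure points. Then no single-run estimator is unbiased for $\psi(f)$ for all bounded $f$.
\end{proposition}

The choice of randomization matters for this goal. For a randomly shifted lattice rule, take a mean-zero function $h$ with values $\pm1$ that is invariant under lattice translations. The integrands $h$ and $-h$ both give variance one. On each run, however, their two data sets are those of the constants $1$ and $-1$, in some order. A conservative estimator must therefore have mean at least one at one of these constants, however large $n$ is.

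Scrambling avoids this because its variance decomposes locally. In one dimension, let $\Pi_k$ average a function over the intervals determined by the first $k$ digits, and let $\Pi_{-1}=0$. The operators $\Delta_\ell=\bigotimes_j(\Pi_{\ell_j}-\Pi_{\ell_j-1})$ are mutually orthogonal projections that sum to the identity. A \emph{parent box} of level $\ell$ is an $\ell'$-box with $\ell'_j=\max(\ell_j-1,0)$. Let $e(0),\dots,e(b-1)$ be unit vectors in $\mathbb R^{b-1}$ with pairwise inner products $-1/(b-1)$; they sum to zero. For $I\subseteq\{1,\dots,n\}$, define
\begin{equation}\label{eq_gain}
e_\ell(a_i)=\bigotimes_{j:\ell_j>0}e(a_{ij\ell_j}),\qquad
G_\ell(I)=\sum_B\Big\|\sum_{i\in I:\,a_i\in B}e_\ell(a_i)\Big\|^2,
\end{equation}
where $B$ runs over the parent boxes of level $\ell$. We write $G_\ell$ when $I$ is the whole net.

\begin{proposition}\label{prop_gain}
Consider a scrambled $(t,m,d)$-net.
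\begin{enumerate}
\item[(a)] For all $I$ and all $f\in L^2$, $\Var\{\sum_{i\in I}f(X_i)\}=\sum_{\ell\ne0}G_\ell(I)\|\Delta_\ell f\|^2$.
\item[(b)] If $0<|\ell|\le m-t$, then $G_\ell=0$. If $|\ell|>m-t$, then each parent box of level $\ell$ contains at most $M$ points, and $G_\ell\le Mn$.
\end{enumerate}
\end{proposition}

Part (a) is Owen's decomposition \cite{owen1997a}, in which $G_\ell/n$ is called a gain coefficient. Bounds of the kind in (b) are in \cite{owen1998,pan2023}. The Appendix contains a short proof, since we need the form \eqref{eq_gain}.

\section{The contrast approach}
\label{sec_contrast}

\subsection{Motivating example}
\label{sec_toy}

Take $b=d=2$ and the four Sobol' points $(0,0)$, $(\frac12,\frac12)$, $(\frac14,\frac34)$, $(\frac34,\frac14)$. Write $y_i=f(X_i)$. The error $(y_1+y_2+y_3+y_4)/4-\mu$ is an unobservable contrast. Internal replication with two halves exchanges it for the observable contrast $(y_1+y_2-y_3-y_4)/4$.

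This exchange can fail completely. Let $f$ vanish on the right half of the square, and let it be a $2\times2$ checkerboard of signs on the left half. After scrambling, the left half contains either $X_1,X_3$ or $X_2,X_4$, in diagonally opposite cells. The data are therefore $\pm(1,0,1,0)$ or $\pm(0,1,0,1)$. The variance is $1/4$, but the two halves always agree.

The contrast $(y_1-y_2+y_3-y_4)/4$, on the other hand, has the same square as the error. It works because it gives the same sign to points that share a parent box. Other integrands call for other contrasts, so we add the squares of all three orthogonal contrasts and obtain $\frac14\sum_i(y_i-\hat\mu)^2$. This equals $1/4$ in the example. The usual formula for four independent replicates is three times smaller.

The lesson is that there should be more blocks than there are points in a parent box. By Proposition \ref{prop_gain}(b), the number of blocks required does not grow with $n$.

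\subsection{General formulation and properties}

For a partition into $R$ blocks of equal size, let $\hat\mu_r(f)$ be the mean of $f(X_i)$ over block $r$. Define
\[
S^2(f)=\frac1R\sum_{r=1}^R\{\hat\mu_r(f)-\hat\mu(f)\}^2,\qquad
\Vc(f)=\frac{M}{R-M}\,S^2(f).
\]
The statistic $S^2$ is a sum of $R-1$ squared orthogonal contrasts. Let $\Lambda=\sup_{\ell\neq0}G_\ell/\sum_rG_\ell(I_r)$, with $0/0=0$. Theorem \ref{thm_contrast} determines which multiples of $S^2$ are conservative.

\begin{theorem}\label{thm_contrast}
Partition a $(t,m,d)$-net in any way into $R>M$ blocks of equal size. Then $\Lambda\le M$, and for $\kappa\ge0$ the estimator $\kappa S^2$ is conservative if and only if $\kappa\ge\Lambda/(R-\Lambda)$. Moreover, for every $f\in L^2$,
\begin{equation}\label{eq_sandwich}
\psi(f)\le\E\{\Vc(f)\}\le\frac{M}{R-M}\cdot\frac1R\sum_{r=1}^R\Var\{\hat\mu_r(f)\}.
\end{equation}
\end{theorem}

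Internal replication uses $\kappa=1/(R-1)$, so it is conservative only when $\Lambda\le1$. In the example, $\Lambda=M=2$. Under Assumption \ref{as_blocks}, the right side of \eqref{eq_sandwich} is a constant times the variance of scrambled nets with $n/R$ points. Thus $\Vc$ inherits the polynomial rate bounds that hold for scrambled nets, for rough as well as smooth integrands, and it needs no knowledge of the smoothness.

To say more, we introduce a smoothness condition. For $u\subseteq\{1,\dots,d\}$, let $\partial^uf$ be the weak derivative of $f$ taken once in each coordinate of $u$.

\begin{assumption}[Mixed derivatives]\label{as_smooth}
The function $f$ is not constant, and $\|f\|_H^2:=\sum_u\|\partial^uf\|^2<\infty$.
\end{assumption}

For non-empty $u$, let $g_u=g_u(f)$ be the integral of $\partial^uf$ over the coordinates outside $u$. Let $s\ge1$ be the largest size of a set $u$ with $g_u\neq0$. This is the highest order of interaction present in $f$. Set
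\[
v_n=m^{s-1}n^{-3}.
\]

\begin{proposition}\label{prop_order}
Under Assumptions \ref{as_blocks} and \ref{as_smooth}, there are constants $0<c<C<\infty$ such that $c\,v_n\le\psi(f)\le\E\{\Vc(f)\}\le C\,v_n$ for all large $m$.
\end{proposition}

Hence the contrast estimator has the right order. It can still overshoot by a large constant, and it has only $R-1$ degrees of freedom. The next section removes both defects in the limit.

\section{The imputation approach}
\label{sec_imputation}

\subsection{Basic formulation and properties}

If $\hat f$ were an unbiased imputation of $f$, convexity would give $\E\{\psi(\hat f)\}\ge\psi(f)$. We cannot impute all of $f$ accurately from $n$ values. We can, however, impute a projection of $f$, and leave the rest to the contrasts.

Let $\varphi_0=1$ and $\varphi_k(x)=\sqrt2\cos(\pi kx)$ for $k\ge1$. The products $\varphi_{\bk}(x)=\prod_j\varphi_{k_j}(x_j)$ form an orthonormal basis of $L^2$. Fix an integer $p\ge1$, let $\mathcal K=\{0,\dots,p-1\}^d$, and define
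\[
c_{\bk}=\int f\varphi_{\bk},\qquad Pf=\sum_{\bk\in\mathcal K}c_{\bk}\varphi_{\bk},\qquad
\hat c_{\bk}=\hat\mu(f\varphi_{\bk}),\qquad \hat f=\sum_{\bk\in\mathcal K}\hat c_{\bk}\varphi_{\bk}.
\]
Then $\hat f$ is unbiased for $Pf$. For $\varepsilon>0$, the imputation estimator is
\begin{equation}\label{eq_imp}
\Vi=(1+\varepsilon)\,\psi(\hat f)+2\Big(1+\frac1\varepsilon\Big)
\Big\{\Vc(f-\hat f)+\lambda\sum_{\bk\in\mathcal K}\Vc(f\varphi_{\bk})\Big\},
\end{equation}
where
\[
\lambda=\frac{M}{R-M}\,2^d\pi^2d^2p^{d+2}b^{-2q_0},\qquad q_0=\Big\lfloor\frac{m-m_0-t}{d}\Big\rfloor .
\]
The first term in braces accounts for the part of $f$ that is not imputed. The second pays for using the same points to impute and to form contrasts.

The quantity $\psi(\hat f)$ is the variance that the realized function $\hat f$ would have under a fresh scrambling. It is a quadratic form in the $\hat c_{\bk}$ whose matrix depends only on the net. As in \cite{ci2026}, it can also be estimated without bias by rerandomizing the design and applying it to the imputed function. Neither route needs a new evaluation of $f$.

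For asymptotic exactness we use one further condition. Let $g_{u,q}$ be the step function obtained by averaging $g_u$ over the cubes determined by the first $q$ digits of each coordinate in $u$.

\begin{assumption}[Logarithmic modulus]\label{as_modulus}
For every $u$ with $|u|=s$, $\|g_u-g_{u,q}\|^2=o(1/q)$ as $q\to\infty$.
\end{assumption}

The left side always tends to zero. It does so exponentially fast if $g_u$ is H\"older continuous, which is the type of condition used in \cite{owen1997b,loh2003}. Theorem \ref{thm_imp} is our main result on variance estimation.

\begin{theorem}\label{thm_imp}
Let Assumption \ref{as_blocks} hold.
\begin{enumerate}
\item[(a)] For all $p$ and $\varepsilon$, the estimator $\Vi$ is non-negative, and $\E(\Vi)\ge\psi(f)$ for every $f\in L^2$.
\item[(b)] Take $\varepsilon=1/m$ and $p=\lceil n^\gamma\rceil$, where $0<\gamma<1/\{d(2d+1)\}$. Under Assumption \ref{as_smooth}, $\E|\psi(\hat f)/\psi(f)-1|\to0$. If Assumption \ref{as_modulus} also holds, then $\E|\Vi/\psi(f)-1|\to0$.
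\end{enumerate}
\end{theorem}

The tuning in (b) does not depend on $f$. One estimator is therefore never biased downward, whatever the integrand, and is also ratio-consistent and asymptotically unbiased when the integrand is smooth.

\subsection{Extension to confidence intervals}

To pass from a variance estimate to an interval, we need the limiting law of the error.

\begin{theorem}\label{thm_clt}
Consider scrambled $(t,m,d)$-nets that are digital or have $t=0$. Under Assumption \ref{as_smooth}, $\{\hat\mu(f)-\mu\}/\psi(f)^{1/2}$ converges in distribution to $\mathcal N(0,1)$.
\end{theorem}

The error is close to a multilinear form of degree $s$ in the scrambling permutations. For $s\ge2$, its variance is spread over about $m^{s-1}$ levels. The proof shows that this spreading is enough for normality, and it needs no formula for the gain coefficients.

The condition on the net cannot be dropped. Let $d=1$ and $b=2$. In one half of the unit interval, put one point in each cell of length $1/n$. In the other half, put two identical points in each cell of length $2/n$. This is a $(1,m,1)$-net. For $f(x)=\min(x,1/2)$, condition on the permutation of the first digit. The error is then a sum of independent, identically distributed centered uniform terms, with total variance $n^{-3}/24$ or $n^{-3}/3$. The limit is a mixture of two different normal laws.

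\begin{corollary}\label{cor_ci}
Suppose that the nets are digital or have $t=0$, that Assumptions \ref{as_blocks} and \ref{as_smooth} hold, and that $\Vi$ is tuned as in Theorem \ref{thm_imp}(b). Let $z$ be the $1-\alpha/2$ standard normal quantile. Then
\[
\liminf_{m\to\infty}\ \mathrm P\big\{|\hat\mu(f)-\mu|\le z\,\Vi^{1/2}\big\}\ge1-\alpha .
\]
If Assumption \ref{as_modulus} also holds, this probability tends to $1-\alpha$, and the ratio of $z\Vi^{1/2}$ to the oracle half-length $z\psi(f)^{1/2}$ tends to one in probability.
\end{corollary}

All $n$ evaluations thus go into one net, and asymptotically nothing is lost by not knowing the variance.

\section{Final thoughts}
\label{sec_final}

We have treated error estimation for scrambled nets as a problem of Neymanian inference. Unbiased variance estimation from one run is impossible for the standard nets. Contrasts between blocks give a conservative estimator of the right order, and imputation makes it asymptotically exact. With the central limit theorem for digital nets, this yields confidence intervals without replication.

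Some limitations should be stated. The finite-sample guarantee concerns the mean of the variance estimator, while coverage is proved only asymptotically and only for smooth integrands. The constant $M$ grows exponentially with $t+d$, and $\lambda$ is a crude bound. The correction in \eqref{eq_imp} may therefore dominate at practical sample sizes, especially in high dimensions. One can replace $M$ by the smaller $\Lambda$ in both estimators, but we have not studied their numerical performance. Exact intervals for discontinuous integrands, and results in which $d$ grows with $n$, are natural next questions.

\appendix
\section*{Appendix}

Below, $c$ and $C$ are positive constants that do not depend on $m$ and may change from line to line. The lemmas use Proposition \ref{prop_gain}, whose proof does not depend on them.

\section{Additional theoretical results}

\subsection{The size of the variance for smooth integrands}

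Let $\|h\|_H<\infty$, and let $h$ have cosine coefficients $c_{\bk}$. The functions $\sqrt2\sin(\pi kx)$, $k\ge1$, form an orthonormal basis and vanish at $0$ and $1$. Integration by parts therefore shows that the cosine series of $h$ can be differentiated term by term, once in each coordinate (see also \cite{dick2014}). In particular,
\begin{equation}\label{eq_cos}
\|h\|_H^2=\sum_{\bk}c_{\bk}^2\prod_j(1+\pi^2k_j^2),\qquad
g_u(h)=\sum_{\bk\text{ with support }u}c_{\bk}\prod_{j\in u}\{-\pi k_j\sqrt2\sin(\pi k_jx_j)\}.
\end{equation}

In one dimension, for $k\ge1$, let $A_k$ take an antiderivative and then apply $\Pi_k-\Pi_{k-1}$. If $F$ is absolutely continuous on each interval of level $k-1$, then $(\Pi_k-\Pi_{k-1})F=A_kF'$, because $\Pi_k-\Pi_{k-1}$ annihilates functions that are constant on those intervals. Poincar\'e's inequality on the same intervals gives $\|A_k\|_{\rm op}\le b^{1-k}$. For $\ell$ with support $u\ne\emptyset$, put $A_\ell=\bigotimes_{j\in u}A_{\ell_j}$. Then
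\begin{equation}\label{eq_poincare}
\Delta_\ell h=A_\ell\,g_u(h),\qquad\|A_\ell\|_{\rm op}\le b^{d-|\ell|}.
\end{equation}
The identity holds for each $\varphi_{\bk}$, and so for $h$ by \eqref{eq_cos}. It shows that a non-constant $f$ has some $g_u\ne0$, so that $s$ is well defined.

The first lemma is a version of the upper bounds in \cite{owen1997b,yue1999,owen2008}.

\begin{lemma}\label{lem_upper}
For a $(t,m,d)$-net with $m\ge1$, and any $h$ with $\|h\|_H<\infty$,
\[
\psi(h)\le Cn^{-3}\sum_{u\neq\emptyset}m^{|u|-1}\|g_u(h)\|^2\le Cm^{d-1}n^{-3}\|h\|_H^2,
\]
with $C$ free of $h$. Under Assumption \ref{as_blocks}, the same bounds hold for $\E\{\Vc(h)\}$.
\end{lemma}

\begin{proof}
At most $L^{|u|-1}$ levels have support $u$ and $|\ell|=L$. By Proposition \ref{prop_gain} and \eqref{eq_poincare},
\[
\psi(h)\le\frac Mn\sum_{u\ne\emptyset}\|g_u(h)\|^2\sum_{L>m-t}L^{|u|-1}b^{2d-2L}.
\]
The inner sum is at most $Cm^{|u|-1}n^{-2}$, and $\|g_u(h)\|\le\|\partial^uh\|$. For the last claim, apply this bound to each block and use $S^2(h)\le R^{-1}\sum_r\{\hat\mu_r(h)-\int h\}^2$.
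\end{proof}

Next we approximate $f$ by a piecewise multilinear function. Let $x_{jk}$ be digit $k$ of $x_j$, and define
\begin{equation}\label{eq_fq}
z_q(x_j)=\sum_{k>q}b^{-k}\Big(x_{jk}-\frac{b-1}2\Big),\qquad
f_q(x)=\sum_{|u|=s}g_{u,q}(x)\prod_{j\in u}z_q(x_j).
\end{equation}
Thus $z_q(x_j)$ is $x_j$ minus the midpoint of its interval of level $q$, and $\int f_q=0$. Let $\tau^2=(b^2-1)/12$ be the variance of a uniform digit. The lower bound below uses boxes of volume just under $1/n$, as in Roth's method \cite{roth1954}.

\begin{lemma}\label{lem_lower}
For $(t,m,d)$-nets under Assumption \ref{as_smooth}, there are constants $c$ and $C$, free of $q$, such that
\begin{enumerate}
\item[(a)] $\limsup_m\psi(f-f_q)/v_n\le C\sum_{|u|=s}\|g_u-g_{u,q}\|^2$;
\item[(b)] $\liminf_m\psi(f_q)/v_n\ge c\sum_{|u|=s}\|g_{u,q}\|^2$;
\item[(c)] $\liminf_m\psi(f)/v_n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
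For $|u|=s$, let $\mathcal L_u$ be the set of levels with support $u$ and $\ell_j>q$ for all $j\in u$. By \eqref{eq_fq}, $\Delta_\ell f_q=0$ unless $\ell$ lies in some $\mathcal L_u$. For $\ell\in\mathcal L_u$,
\begin{equation}\label{eq_fqlevel}
\Delta_\ell f_q=A_\ell\,g_{u,q},\qquad\|\Delta_\ell f_q\|^2=\tau^{2s}b^{-2|\ell|}\|g_{u,q}\|^2 .
\end{equation}

(a) On $\mathcal L_u$ we have $\Delta_\ell(f-f_q)=A_\ell(g_u-g_{u,q})$. As in Lemma \ref{lem_upper}, these levels contribute at most $Cv_n\|g_u-g_{u,q}\|^2$. On all other levels $\Delta_\ell(f-f_q)=\Delta_\ell f$, which vanishes when the support has more than $s$ elements. The number of remaining levels with $|\ell|=L$ is $O(L^{s-2})$ if $s\ge2$. It is zero if $s=1$ and $L>q$. For fixed $q$, these levels contribute $o(v_n)$.

(b) For digit strings $x,y$, let $\delta_k(x,y)$ indicate that their first $k$ digits agree. Put $\rho_0=1$ and $\rho_k=(b\delta_k-\delta_{k-1})/(b-1)$ for $k\ge1$. Expanding the square in \eqref{eq_gain} gives
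\begin{equation}\label{eq_rho}
G_\ell(I)=\sum_{i,i'\in I}\prod_j\rho_{\ell_j}(a_{ij},a_{i'j}).
\end{equation}
By telescoping, $b^k\delta_k=1+\sum_{k'=1}^k(b-1)b^{k'-1}\rho_{k'}$. Take a level $\ell^*$ with $|\ell^*|=m+1$, multiply this identity over the coordinates with $k=\ell^*_j$, and sum over $i,i'$. The pairs with $i=i'$ contribute $b^{m+1}n$ to the left side. On the right side, $G_0=n^2$ and every coefficient is at most $b^{m+1}=bn$. Hence $bn^2\le n^2+bn\sum_{0\ne\ell\le\ell^*}G_\ell$, and so
\[
\sum_{0\ne\ell\le\ell^*}G_\ell\ge n/2 .
\]
By Proposition \ref{prop_gain}(b), only levels with $\ell^*_j-t\le\ell_j\le\ell_j^*$ for all $j$ contribute. Now sum over those $\ell^*$ with support $u$ and $\ell^*_j>q+t$ on $u$. Their number is asymptotic to $m^{s-1}/(s-1)!$. Each contributing $\ell$ lies in $\mathcal L_u$ and is counted at most $(t+1)^s$ times. For large $m$, it follows that $\sum_{\ell\in\mathcal L_u,\,|\ell|\le m+1}G_\ell\ge cnm^{s-1}$. Combining this with \eqref{eq_fqlevel} and Proposition \ref{prop_gain}(a) proves (b).

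(c) The square root of $\psi$ is a seminorm, and $g_{u,q}\to g_u$ in $L^2$. The claim follows from (a) and (b) for large enough $q$.
\end{proof}

\subsection{A central limit theorem for multilinear forms}

Call a random sequence $\xi=(\xi_\alpha)$ \emph{regular} if it has mean zero and identity covariance, its entries are bounded by a constant depending only on $b$, and it splits into independent groups of $b-1$ entries. A \emph{flattening} of a tensor is the matrix formed by dividing its modes into two non-empty sets, which index the rows and the columns. We write $\|\cdot\|_F$ for the Frobenius norm, and $\|B\|_4^4=\|BB^\top\|_F^2$. All arrays below are absolutely summable.

The next lemma is a variant of the criteria of de Jong \cite{dejong1990} and of Nualart and Peccati \cite{nualart2005}. We prove it directly in the form we need.

\begin{lemma}\label{lem_chaos}
Let $\xi^1,\dots,\xi^d$ be independent and regular. For each $u$ with $|u|=s$, let $T_u$ be a tensor with one mode for each $j\in u$, and suppose that $\sum_u\|T_u\|_F^2=1$. If $s\ge2$, assume that all flattenings of all $T_u$ have operator norm at most $\eta$. If $s=1$, assume that all entries are at most $\eta$ in absolute value. Then, along any sequence with $\eta\to0$,
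\[
Z=\sum_{|u|=s}\Big\langle T_u,\bigotimes_{j\in u}\xi^j\Big\rangle
\]
converges in distribution to $\mathcal N(0,1)$.
\end{lemma}

\begin{proof}
\emph{Step 1: two moment bounds.} For regular $\xi$, a fourth moment is the sum over the three pairings of its indices, plus a cumulant. The cumulant is bounded, and it vanishes unless all four indices lie in one group. It follows that, for symmetric $A$,
\begin{equation}\label{eq_quad}
\Var(\xi^\top A\xi)\le C\|A\|_F^2 .
\end{equation}
We also have the following case of the non-commutative Khintchine inequality \cite{lust1986}:
\begin{equation}\label{eq_khin}
\E\Big\|\sum_\alpha\xi_\alpha B_\alpha\Big\|_4^4\le
C\Big\|\sum_\alpha B_\alpha B_\alpha^\top\Big\|_F^2+C\Big\|\sum_\alpha B_\alpha^\top B_\alpha\Big\|_F^2 .
\end{equation}
Indeed, two of the pairings give the two norms on the right. The third gives
\[
\sum_{\alpha,\beta}\tr\{(B_\alpha B_\beta^\top)^2\}\le\sum_{\alpha,\beta}\|B_\alpha B_\beta^\top\|_F^2=\Big\|\sum_\alpha B_\alpha^\top B_\alpha\Big\|_F^2 .
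\]
By H\"older's inequality, the cumulants give at most $C\sum_\alpha\|B_\alpha\|_4^4\le C\|\sum_\alpha B_\alpha B_\alpha^\top\|_F^2$.

\emph{Step 2: partial contractions.} Let $s\ge2$. Every flattening $B$ of $T_u$ has $\|B\|_4^4\le\|B\|_{\rm op}^2\|B\|_F^2\le\eta^2$. The two norms on the right of \eqref{eq_khin} are the values of $\|\cdot\|_4^4$ when the index $\alpha$ is joined to the columns and to the rows, respectively. Now contract $T_u$ with $\xi^j$ in some of its modes, leaving at least two, and let $F$ be a flattening of the result. Applying \eqref{eq_khin} once for each contracted mode gives
\begin{equation}\label{eq_partial}
\E\|F\|_4^4\le C\eta^2 .
\end{equation}

\emph{Step 3: the coefficient vectors.} Let $w_u$ be the vector obtained by contracting all modes of $T_u$ except $j=\max u$. We claim that, in probability,
\begin{equation}\label{eq_three}
\|w_u\|^2-\|T_u\|_F^2\to0,\qquad\max_\alpha|w_{u,\alpha}|\to0,\qquad\langle w_u,w_{u'}\rangle\to0,
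\end{equation}
where the last claim is for $u'\ne u$ with $\max u'=j$. For $s=1$ these are immediate, so let $s\ge2$.

For the first claim, contract the modes one at a time. Each step changes the squared norm from $\tr(FF^\top)$ to $\xi^\top FF^\top\xi$, where $F$ is the current tensor flattened with that mode as rows. By \eqref{eq_quad} and \eqref{eq_partial}, the change has second moment at most $C\eta^2$.

For the other two, pick $j'\in u\setminus\{j\}$ and write $w_u=F^\top\xi^{j'}$, where $F$ is $T_u$ contracted outside $\{j',j\}$. Let $F_\alpha$ be the columns of $F$. Then
\[
\E\Big(\sum_\alpha w_{u,\alpha}^4\,\Big|\,F\Big)\le C\sum_\alpha\|F_\alpha\|^4\le C\|F\|_4^4,
\]
which proves the second claim. For the third, choose $j'\notin u'$, which is possible because $|u|=|u'|$. Given all sequences except $\xi^{j'}$, the second moment of $\langle w_u,w_{u'}\rangle$ is $\|Fw_{u'}\|^2\le\|F\|_4^2\|w_{u'}\|^2$. This tends to zero in probability.

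\emph{Step 4: conclusion.} Put $W_j=\sum_{\max u=j}w_u$ and $\theta_j=\sum_{\max u=j}\|T_u\|_F^2$. Then $Z=\sum_j\langle W_j,\xi^j\rangle$, and $W_j$ depends only on $\xi^1,\dots,\xi^{j-1}$. By \eqref{eq_three}, $\|W_j\|^2-\theta_j\to0$ and $\max_\alpha|W_{j,\alpha}|\to0$ in probability. Lyapunov's theorem for the independent groups of $\xi^j$ gives, for each real $y$,
\[
\E\big(e^{\mathrm iy\langle W_j,\xi^j\rangle}\mid\xi^1,\dots,\xi^{j-1}\big)-e^{-y^2\theta_j/2}\to0
\]
in probability, and hence in $L^1$. Applying this for $j=d,d-1,\dots,1$ yields $\E e^{\mathrm iyZ}\to e^{-y^2/2}$.
\end{proof}

\section{Proofs of propositions and theorems}

\subsection{Proof of Proposition \ref{prop_unbiased}}

Split the slab $[0,b^{-m})\times[0,1]^{d-1}$ into sets $A$ and $B$ of volume $1/(2n)$. Almost surely the slab contains at most one scrambled point, so one of the two sets contains none. Any single-run estimator therefore satisfies
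\[
\hat V(1_A+1_B)-\hat V(1_A)-\hat V(1_B)+\hat V(0)=0 .
\]
The same combination of variances equals $2\Cov\{\hat\mu(1_A),\hat\mu(1_B)\}=-1/(2n^2)$, because $\hat\mu(1_A)\hat\mu(1_B)=0$. Hence $\hat V$ is biased for one of these four integrands. \qed

\subsection{Proof of Proposition \ref{prop_gain}}

Suppose that $a_{ij}$ and $a_{i'j}$ share exactly $k$ leading digits. Then $(X_{ij},X_{i'j})$ is uniform over the pairs that share exactly $k$ leading digits. Its conditional expectation operator is
\[
\frac{b\Pi_k-\Pi_{k+1}}{b-1}=\sum_{k'\ge0}\rho_{k'}(a_{ij},a_{i'j})(\Pi_{k'}-\Pi_{k'-1}),
\]
with $\rho$ as defined before \eqref{eq_rho}. If all digits agree, the operator is the identity, and so is the right side. The coordinates are scrambled independently, so
\[
\E\{f(X_i)f(X_{i'})\}=\sum_\ell\|\Delta_\ell f\|^2\prod_j\rho_{\ell_j}(a_{ij},a_{i'j}).
\]
The term $\ell=0$ is $\mu^2$. Summing over $i,i'\in I$ and using the algebraic identity \eqref{eq_rho} proves (a).

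If $0<|\ell|\le m-t$, all $\ell$-boxes contain equally many points. Since the vectors $e(\cdot)$ sum to zero, each inner sum in \eqref{eq_gain} vanishes. If $|\ell|>m-t$, a parent box has total level $L\ge m-t-d+1$. It contains $b^{m-L}\le M$ points when $L\le m-t$, and at most $b^t\le M$ points otherwise. The Cauchy--Schwarz inequality then gives $G_\ell\le Mn$. \qed

\subsection{Proof of Theorem \ref{thm_contrast}}

Let $|\ell|>m-t$. A parent box $B$ meets at most $M$ blocks. By convexity of the squared norm,
\[
\Big\|\sum_{i:\,a_i\in B}e_\ell(a_i)\Big\|^2\le M\sum_{r=1}^R\Big\|\sum_{i\in I_r:\,a_i\in B}e_\ell(a_i)\Big\|^2 .
\]
Summing over $B$ gives $G_\ell\le M\sum_rG_\ell(I_r)$. All other non-zero levels have $G_\ell=0$. Hence $\Lambda\le M$.

Each block mean is unbiased for $\mu$, and $\hat\mu$ is their average. Therefore
\[
\E\{S^2(f)\}=\frac1R\sum_r\Var\{\hat\mu_r(f)\}-\psi(f)
=\frac1{n^2}\sum_{\ell\ne0}\Big\{R\sum_rG_\ell(I_r)-G_\ell\Big\}\|\Delta_\ell f\|^2 .
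\]
Also $\psi(f)=n^{-2}\sum_{\ell\neq0}G_\ell\|\Delta_\ell f\|^2$, and $f$ may lie in the range of any single $\Delta_\ell$. Thus $\kappa S^2$ is conservative exactly when $\kappa\{R\sum_rG_\ell(I_r)-G_\ell\}\ge G_\ell$ for all $\ell\ne0$. This is equivalent to $\kappa\ge\Lambda/(R-\Lambda)$. The lower bound in \eqref{eq_sandwich} follows from $\Lambda\le M$, and the upper bound follows from the first equality above. \qed

\subsection{Proof of Proposition \ref{prop_order}}

The three inequalities follow, in order, from Lemma \ref{lem_lower}(c), Theorem \ref{thm_contrast} and Lemma \ref{lem_upper}. \qed

\subsection{Proof of Theorem \ref{thm_imp}}

Write $D=\sum_{\bk\in\mathcal K}(\hat c_{\bk}-c_{\bk})^2$ and $\hat D=\sum_{\bk\in\mathcal K}\Vc(f\varphi_{\bk})$. By Theorem \ref{thm_contrast},
\begin{equation}\label{eq_D}
\E(D)=\sum_{\bk\in\mathcal K}\psi(f\varphi_{\bk})\le\E(\hat D).
\end{equation}

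Each scrambled block has equally many points in every cube of level $(q_0,\dots,q_0)$. On such a cube, $\varphi_{\bk}$ varies by at most $\omega=2^{d/2}\pi d\,p\,b^{-q_0}$ for $\bk\in\mathcal K$. Hence $|\hat\mu_r(\varphi_{\bk})-\int\varphi_{\bk}|\le\omega$ on every run. For $h=\hat f-Pf$, the Cauchy--Schwarz inequality gives $\{\hat\mu_r(h)-\int h\}^2\le p^d\omega^2D$. Consequently, on every run,
\begin{equation}\label{eq_lambda}
\Vc(\hat f-Pf)\le\lambda D .
\end{equation}

(a) Every term in \eqref{eq_imp} is non-negative. Since $\psi$ is a non-negative quadratic form,
\[
\psi(f)\le(1+\varepsilon)\psi(Pf)+(1+1/\varepsilon)\psi(f-Pf).
\]
Jensen's inequality and $\E(\hat c_{\bk})=c_{\bk}$ give $\psi(Pf)\le\E\{\psi(\hat f)\}$. On each run, $\Vc$ is also a non-negative quadratic form in its argument. We apply Theorem \ref{thm_contrast} to the fixed function $f-Pf$, and then use \eqref{eq_lambda} and \eqref{eq_D}:
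\[
\psi(f-Pf)\le\E\{\Vc(f-Pf)\}\le2\E\{\Vc(f-\hat f)\}+2\lambda\E(D)\le2\E\{\Vc(f-\hat f)+\lambda\hat D\}.
\]
Combining the three bounds proves (a).

(b) By the product rule, $\|f\varphi_{\bk}\|_H^2\le Cp^{2d}\|f\|_H^2$ for $\bk\in\mathcal K$. Lemma \ref{lem_upper} then gives $\E(\hat D)\le Cp^{3d}m^{d-1}n^{-3}$. Also $\lambda\le Cp^{d+2}n^{-2/d}$. Since $(4d+2)\gamma<2/d$,
\begin{equation}\label{eq_small}
\lambda\E(\hat D)\le Cp^{4d+2}n^{-2/d}\,m^{d-1}n^{-3}=o(v_n/m).
\end{equation}
By \eqref{eq_cos}, $\|\hat f-Pf\|_H^2\le Cp^{2d}D$. Lemma \ref{lem_upper} and \eqref{eq_D} now give
\[
\E\{\psi(\hat f-Pf)\}\le Cp^{5d}m^{2d-2}n^{-6}=o(v_n),
\]
because $5d\gamma<3$.

Let $Q_p$ be the orthogonal projection onto the products of sines, in the coordinates of $u$, whose frequencies are all below $p$. By \eqref{eq_cos}, $g_u(f-Pf)=g_u-Q_pg_u$. Theorem \ref{thm_contrast} and Lemma \ref{lem_upper} yield
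\begin{equation}\label{eq_tail}
\psi(f-Pf)\le\E\{\Vc(f-Pf)\}\le Cn^{-3}\sum_{1\le|u|\le s}m^{|u|-1}\|g_u-Q_pg_u\|^2=o(v_n).
\end{equation}
Thus $\E\{\psi(\hat f-f)\}=o(v_n)$. The first claim in (b) follows from Lemma \ref{lem_lower}(c) and
\[
|\psi(\hat f)-\psi(f)|\le\psi(\hat f-f)+2\{\psi(f)\psi(\hat f-f)\}^{1/2}.
\]

Now let Assumption \ref{as_modulus} hold, and let $|u|=s$. The $k$th sine coefficient of the indicator of an interval is at most $1/k$ in absolute value. The indicator $\chi$ of a cube therefore has $\|\chi-Q_p\chi\|\le Cp^{-1/2}$. The function $g_{u,q}$ is a combination of such indicators, with absolute coefficients summing to at most $b^{sq}\|g_u\|$. Hence
\[
\|g_u-Q_pg_u\|\le\|g_u-g_{u,q}\|+Cb^{sq}p^{-1/2}\|g_u\| .
\]
Take $q=\lfloor(\log_bp)/(4d)\rfloor$, which is of order $m$. This gives $\|g_u-Q_pg_u\|^2=o(1/m)$. The terms of \eqref{eq_tail} with $|u|<s$ are $o(v_n/m)$ without any further assumption. Therefore $\E\{\Vc(f-Pf)\}=o(v_n/m)$. By \eqref{eq_lambda}, \eqref{eq_D} and \eqref{eq_small},
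\[
\E\{\Vc(f-\hat f)+\lambda\hat D\}\le2\E\{\Vc(f-Pf)\}+3\lambda\E(\hat D)=o(v_n/m).
\]
With $\varepsilon=1/m$, the second term of \eqref{eq_imp} thus has mean $o(v_n)$. Together with the first claim, this proves the second. \qed

\subsection{Proof of Theorem \ref{thm_clt}}

Fix $q$ large enough that $g_{u,q}\ne0$ for some $u$ with $|u|=s$. We first prove the theorem for $f_q$. In Steps 1--3, constants may depend on $q$ and $f$, and $m\ge t+dq$.

\emph{Step 1: a multilinear form.} The function $a\mapsto\pi_{j,\nu}(a)-(b-1)/2$ sums to zero. It therefore equals $\tau\langle\xi_{j,\nu},e(a)\rangle$ for a unique $\xi_{j,\nu}\in\mathbb R^{b-1}$. This vector is bounded and centered. Its covariance is the identity, since $\Cov\{\pi_{j,\nu}(a),\pi_{j,\nu}(a')\}=\tau^2\langle e(a),e(a')\rangle$. Let $\xi^j$ collect the $\xi_{j,\nu}$ over all strings $\nu$ of length at least $q$. The sequences $\xi^1,\dots,\xi^d$ are independent and regular.

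Condition on the permutations of the first $q$ digits, which are independent of these sequences. For $\ell\in\mathcal L_u$, a parent box $B$ is specified by one string of length $\ell_j-1\ge q$ for each $j\in u$. The function $g_{u,q}$ takes a single value $g_B$ on the scrambled image of $B$, and this value is now fixed. By \eqref{eq_fq},
\[
n\hat\mu(f_q)=\sum_{|u|=s}\Big\langle T_u,\bigotimes_{j\in u}\xi^j\Big\rangle,
\]
where the part of $T_u$ indexed by the strings of $B$ is
\[
\tau^sb^{-|\ell|}g_B\sum_{i:\,a_i\in B}e_\ell(a_i).
\]
Let $T_{u,\ell}$ collect the parts of level $\ell$. By Proposition \ref{prop_gain}(b),
\begin{equation}\label{eq_block}
\|T_{u,\ell}\|_F\le Cn^{1/2}b^{-|\ell|}\,1\{|\ell|>m-t\}.
\end{equation}

\emph{Step 2: the conditional variance is not random.} Let $J$ run over the $b^{sq}$ cubes that fix the first $q$ digits of the coordinates in $u$. Let $I_J=\{i:a_i\in J\}$, and let $g_J$ be the value of $g_{u,q}$ on the scrambled image of $J$. Then
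\[
\|T_u\|_F^2=\tau^{2s}\sum_{\ell\in\mathcal L_u}b^{-2|\ell|}\sum_Jg_J^2\,G_\ell(I_J).
\]
We claim that $G_\ell(I_J)$ does not depend on $J$. For a digital net, the sets $I_J$ are non-empty and are the cosets of one subgroup. The summand in \eqref{eq_rho} depends only on $i-i'$, so the claim follows. For $t=0$, \eqref{eq_rho} is a fixed linear combination of the numbers of pairs in $I_J$ that share a box of a given level inside $J$. These numbers do not depend on $J$, because a box of total level $L$ holds $b^{m-L}$ points if $L\le m$, and at most one point otherwise.

Scrambling only permutes the values $g_J$, so $\|T_u\|_F^2$ is not random. The forms for different $u$ are conditionally centered and uncorrelated. By Lemma \ref{lem_lower}(b), for large $m$,
\begin{equation}\label{eq_total}
\sum_u\|T_u\|_F^2=n^2\psi(f_q)\ge c\,m^{s-1}/n .
\end{equation}

\emph{Step 3: the flattenings are small.} Let $s\ge2$, and flatten $T_u$ with $s'$ modes as rows and $s-s'$ modes as columns. The result is a block matrix. Its block rows and block columns are indexed by the two corresponding parts of $\ell$, and its blocks are the flattened $T_{u,\ell}$. Its operator norm is at most that of the scalar matrix with entries $\|T_{u,\ell}\|_F$. By \eqref{eq_block}, each row of that matrix sums to at most
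\[
Cn^{1/2}\sum_{L>m-t}L^{s-s'-1}b^{-L}\le Cm^{s-s'-1}n^{-1/2}.
\]
Likewise, each column sums to at most $Cm^{s'-1}n^{-1/2}$. By Schur's test, the squared operator norm is at most the product of these bounds, namely $Cm^{s-2}/n$.

After normalizing by \eqref{eq_total}, Lemma \ref{lem_chaos} applies with $\eta=Cm^{-1/2}$. If $s=1$, Proposition \ref{prop_gain}(b) shows that every entry of $T_u$ is $O(1/n)$, and the lemma applies with $\eta=Cn^{-1/2}$. We conditioned on only finitely many possibilities. Hence $\hat\mu(f_q)/\psi(f_q)^{1/2}$ converges in distribution to $\mathcal N(0,1)$.

\emph{Step 4: from $f_q$ to $f$.} The $L^2$ distance between $\{\hat\mu(f)-\mu\}/\psi(f)^{1/2}$ and $\hat\mu(f_q)/\psi(f_q)^{1/2}$ is at most $2\{\psi(f-f_q)/\psi(f)\}^{1/2}$. By parts (a) and (c) of Lemma \ref{lem_lower}, the upper limit of this bound as $m\to\infty$ tends to zero as $q\to\infty$. This proves the theorem. \qed

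\subsection{Proof of Corollary \ref{cor_ci}}

We have $\Vi\ge\psi(\hat f)$, and $\psi(\hat f)/\psi(f)\to1$ in probability by Theorem \ref{thm_imp}(b). Theorem \ref{thm_clt} and Slutsky's lemma give the first claim. Under Assumption \ref{as_modulus}, $\Vi/\psi(f)\to1$ in probability, which gives the other two. \qed

\end{document}
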